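\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Metric stability for random walks by counting visits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a deterministic random walk on $I\times\Z$, and let $G$ be a conjugate walk whose derivative approaches that of $F$ exponentially fast in the state. Moreira and Smania proved that $G$ inherits transience or recurrence from $F$ under natural hypotheses, and that in the transient case the conjugacy is absolutely continuous. We give a short proof. Both cases follow from one comparison inequality, whose hypothesis is a bound on the mean number of visits of the unperturbed walk to each state. We also recover their results on strong quasisymmetry and Hausdorff dimension, under fewer assumptions.
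\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Metric stability for random walks}
A topological conjugacy between two expanding maps is usually singular, so it says little about typical orbits. When do two conjugate maps have the same typical behavior nonetheless?

Take an expanding Markov map $f$ of an interval $I$ and an integer valued function $\psi$ which is constant on each branch of $f$. The second coordinate of
$$F(x,n)=(f(x),n+\psi(x))$$
performs a random walk $S_0,S_1,S_2,\dots$ on $\Z$. Now deform $F$ inside its topological class, changing the logarithm of its derivative on $I\times\{n\}$ by at most $\epsilon(n)=C_0\lambda^{|n|}$, where $\lambda<1$ and $C_0$ may be large. The main result of C.~G.~Moreira and D.~Smania \cite[Theorems 1--4]{ms} is that transience and recurrence survive such a deformation. For Markov chains a statement of this kind is due to R.~L.~Tweedie \cite{tw}.

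The two cases have separate proofs in \cite{ms}. For transience, $\Z$ is cut into three regions and large deviation estimates are applied to auxiliary walks built from the perturbed map. For recurrence, the Central Limit Theorem with a rate and the decay of correlations are combined in a decomposition of time into blocks, followed by an induction on scales. We know of no other proof. Later work of Bruin and Todd \cite{bt} and of Gr\"oger, Jaerisch and Kesseb\"ohmer \cite{gjk1,gjk2} gives finer information, through thermodynamic formalism, for piecewise linear models and for homogeneous walks with or without a reflecting boundary.

\subsection{The method}
Let $\tau$ be the time at which the walk leaves a given set of states, and let
$$V=\sum_{k<\tau}\epsilon(S_k).$$
We show that if $V$ has bounded mean for the {\em unperturbed} walk, then the probabilities that the two walks give to an event decided by time $\tau$ are each bounded by a power of the other (Proposition \ref{comparison}). It remains to count visits. For a walk with drift we take $\tau=\infty$, and each state is visited boundedly many times on average. A recurrent walk is stopped when it leaves a half-line. The mean number of visits to the state $n$ is then subexponential in $|n|$, as a consequence of recurrence itself, and no limit theorem is needed.

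The sum $V$, as a way to compare lengths of cylinders, is taken from \cite{ms}. So are the use of finite subsystems and of sums of powers of lengths in the dimension estimates. The step from a bounded mean to an exponential tail is the argument of Khas'minskii \cite{kh} and John--Nirenberg \cite{jn}. The resulting inequality is an $A_\infty$ condition in the sense of Coifman and Fefferman \cite{cf}, and Proposition \ref{comparison} can be seen as an elementary relative of the perturbation theorem of R.~Fefferman, Kenig and Pipher \cite{fkp}. For Markov processes, the link between additive functionals and absolute continuity is well known; see \cite{bp,sv}.

We prove Theorems 1--7 of \cite{ms}. The applications to Feigenbaum and Fibonacci maps are deduced in \cite[Section 8]{ms} from these theorems and from the estimate in Remark \ref{ld}, and we do not repeat that deduction.

\section{Random walks and their perturbations}

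Let $I=[0,1]$ and $I_n=I\times\{n\}$, and let $m$ be Lebesgue measure on $I\times\Z$. The {\bf state} of $(x,n)$ is $\pi_2(x,n)=n$. Let $\mathcal P$ be a family of disjoint open intervals that cover $I\times\Z$ up to a null set, and let $F$ map each $P\in\mathcal P$ diffeomorphically onto an interval of $I\times\Z$. Put $S_k=\pi_2\circ F^k$. The {\bf drift function} is $\psi=S_1-S_0$. Throughout, we discard the null set of points whose orbit leaves $\bigcup_{P\in\mathcal P}P$.

The {\bf cylinders of order $0$} are the intervals $I_n$. Those of {\bf order $k\geq1$} are the nonempty sets
$$J=P_0\cap F^{-1}P_1\cap\dots\cap F^{-(k-1)}P_{k-1},\qquad P_i\in\mathcal P.$$
They are intervals on which $S_0,\dots,S_k$ are constant, and we say that $J$ {\bf ends at} the state $S_k(J)$. We write $\E_k$ for the conditional expectation, with respect to $m$, given the cylinders of order $k$.

We call $F$ a {\bf random walk} if it has the following properties.

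\begin{itemize}
\item {\bf Markovian (Mk)}: for $P\in\mathcal P$, the interval $F(P)$ contains each element of $\mathcal P$ that it meets.
\item {\bf Large Image (LI)}: $\inf_{P\in\mathcal P}|F(P)|>0$.
\item {\bf Expansivity and Bounded Distortion (Ex+BD)}: the cylinders of order $k$ shrink uniformly as $k\to\infty$, and $|DF^k(p)/DF^k(q)|\leq C$ whenever $p$ and $q$ lie in one of them, with $C$ independent of $k$.
\item {\bf Lower Bounded Drift (LBD)}: $\psi\geq-b$ for some integer $b\geq1$.
\item {\bf Good Drift (GD)}: $\psi$ takes a positive value on each $I_n$, and there are $C$ and $\gamma<1$ with $m(I_n\cap\{\psi\geq k\})\leq C\gamma^k$ for all $n$ and all $k\geq 0$.
\end{itemize}

In \cite{ms}, $Ex$ and $BD$ are stated as conditions on single branches. We have listed their standard consequences for the iterates, which is the form in which they are used there. Some statements need two further properties.

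\begin{itemize}
\item {\bf Onto (On)}: each $F(P)$ is the interior of some $I_n$.
\item {\bf Transitive (T)}: some forward orbit is dense.
\end{itemize}

The walk is {\bf transient} if $|S_k|\to\infty$ almost everywhere, and {\bf recurrent} if almost everywhere $S_k=S_0$ for infinitely many $k$. It is {\bf strongly transient} if there is $K>0$ with
$$\E_{k-1}(\psi\circ F^k)\geq K\quad\text{for all }k\geq1.$$
(The same inequality with $\E_k$ in place of $\E_{k-1}$ implies this one.) It is {\bf homogeneous} if $F(x,n)=(f(x),n+\psi(x))$. If moreover $f$ has a unique absolutely continuous invariant probability $\mu$, the {\bf mean drift} is $M=\int\psi\,d\mu$.

A random walk $G$ is an {\bf asymptotically small perturbation} of $F$ if there is a homeomorphism $H$ of $I\times\Z$ which preserves states, carries the partition of $F$ to that of $G$, and satisfies $H\circ F=G\circ H$ and
\begin{equation}\label{small}
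\Big|\log\frac{|DG(Hp)|}{|DF(p)|}\Big|\leq\epsilon(\pi_2p),\qquad\epsilon(n):=C_0\lambda^{|n|},
\end{equation}
for some $C_0>0$ and $\lambda\in(0,1)$. When $\psi$ is unbounded, \cite{ms} also requires the two derivatives to agree on negative states. We do not need this.

\section{Statements of results}

From now on $F$ is a random walk, $G$ is an arbitrary asymptotically small perturbation of $F$, and $H$ is the conjugacy. Define the measure
$$\nu(A):=m(H(A)).$$
For a cylinder $J$ put $m_J(A)=m(A\cap J)/m(J)$ and $\nu_J(A)=\nu(A\cap J)/\nu(J)$.

\subsection{Stability of transience}

\begin{thm}[Stability of Transience]\label{transience}
Let $F$ be strongly transient, or homogeneous with mean drift $M\neq0$. Then $G$ is transient, and $H$ and $H^{-1}$ are absolutely continuous. Moreover there are $C>0$ and $\alpha\in(0,1)$ such that
\begin{equation}\label{sqs}
\nu_J(A)\leq C\,m_J(A)^\alpha\qquad\text{and}\qquad m_J(A)\leq C\,\nu_J(A)^\alpha
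\end{equation}
for every cylinder $J$ and every Borel set $A$.
\end{thm}

In the language of \cite{ms}, Eq.~\eqref{sqs} says that $H$ is martingale strongly quasisymmetric. So Theorem \ref{transience} contains Theorems 1, 2 and 3 of \cite{ms}. The last of these assumes $\psi\geq0$ and gives Eq.~\eqref{sqs} on nonnegative states.

\subsection{Stability of recurrence}
The next statement is Theorem 4 of \cite{ms}.

\begin{thm}[Stability of Recurrence]\label{recurrence}
If $F\in On+T$ is homogeneous and recurrent, then $G$ is recurrent. In fact almost every $G$-orbit visits every state infinitely often.
\end{thm}

\subsection{Stability of the multifractal spectrum}
Write $HD$ for Hausdorff dimension, and let
\begin{gather*}
\Omega_+(F)=\{S_k\geq0\text{ for all }k\geq0\},\qquad\Omega^n_+(F)=\Omega_+(F)\cap I_n,\\
\Omega^n_{+\beta}(F)=\Omega_+^n(F)\cap\{\liminf_kS_k/k\geq\beta\}.
\end{gather*}
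The conjugacy carries these sets to the corresponding sets for $G$.

\begin{thm}\label{spectrum}
For all $n\in\Z$ and $\beta>0$ we have $HD(\Omega^n_{+\beta}(G))=HD(\Omega^n_{+\beta}(F))$.
\end{thm}

\begin{thm}\label{lower}
If $F\in On$ is homogeneous, then for all $n\in\Z$
$$HD(\Omega^n_+(G))\geq HD(\Omega^n_+(F))=\sup_{\beta>0}HD(\Omega^n_{+\beta}(F)).$$
\end{thm}

\begin{thm}\label{trichotomy}
Let $F\in On+T$ be homogeneous with mean drift $M$, and suppose that $Z:=\sum_{P\in\mathcal P,\,P\subset I_0}|P|^{1/2}$ is finite.
\begin{itemize}
\item[-] If $M>0$, then $m(\Omega_+(G))>0$.
\item[-] If $M=0$, then $m(\Omega_+(G))=0$ and $HD(\Omega_+(G))=1$.
\item[-] If $M<0$, then $HD(\Omega_+(G))<1$.
\end{itemize}
\end{thm}

These contain Theorems 5, 6 and 7 of \cite{ms}, all of which assume $On$ and two regularity conditions called $Ra$ and $Rb$. Under those conditions the elements of $\mathcal P$ in $I_0$ form finitely many sequences with exponentially decreasing lengths, so $Z<\infty$.

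\section{Preliminaries}

\subsection{Distortion}
By $Mk$ and $LI$, the image under $F^k$ of a cylinder $J$ of order $k$ has length bounded below. By the mean value theorem and bounded distortion there is $D\geq1$ with
\begin{equation}\label{bd}
D^{-1}\leq|J|\,|DF^k(p)|\leq D\qquad(p\in J).
\end{equation}
Fix $D$ so that this also holds for $G$. If $J$ ends at $n$, a change of variables gives
\begin{equation}\label{markov}
\int u\circ F^k\,dm_J\leq D\int_{I_n}u\,dm\qquad\text{for every measurable }u\geq0.
\end{equation}
Next let $J'\subset J$ be cylinders of orders $k\geq j$. Apply Eq.~\eqref{bd} to $J$, $J'$, $H(J)$ and $H(J')$, and use the chain rule and Eq.~\eqref{small}. This gives
\begin{equation}\label{ratio}
\Big|\log\frac{\nu_J(J')}{m_J(J')}\Big|\leq4\log D+\sum_{j\leq i<k}\epsilon(S_i(J')).
\end{equation}

We also recall that a homogeneous walk with mean drift $M$ satisfies
\begin{equation}\label{lln}
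(S_k-S_0)/k\to M\qquad m\text{-almost everywhere}.
\end{equation}
Indeed, by Eq.~\eqref{markov} the measures $f^k_*m$ have densities at most $D$. By uniqueness, $\mu$ is ergodic and $\mu\leq Dm$, so Birkhoff's theorem gives the convergence off an invariant set $E\subset I$ with $\mu(E)=0$. If $m(E)>0$, a weak limit of the averaged densities of $f^k_*(m|_E)$ would give an absolutely continuous invariant measure carried by $E$, against uniqueness.

\subsection{The comparison inequality}
Fix a set of states $U\subset\Z$ and define
$$\tau=\inf\{k\geq0\colon S_k\notin U\}\in[0,\infty],\qquad L_n=\#\{k<\tau\colon S_k=n\},$$
$$V=\sum_{k<\tau}\epsilon(S_k)=\sum_{n\in U}\epsilon(n)L_n.$$
A cylinder of order $j$ is {\bf admissible} if $\tau\geq j$ on it. Let $\mathcal A$ be the $\sigma$-algebra generated by the admissible cylinders. The functions $\tau$ and $1_{\{\tau>k\}}\epsilon(S_k)$ are $\mathcal A$-measurable. When $U=\Z$, all cylinders are admissible and $\mathcal A$ is the Borel $\sigma$-algebra.

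\begin{prop}\label{comparison}
Suppose that
\begin{equation}\label{green}
\sup_{\ell\in\Z}\int_{I_\ell}V\,dm<\infty.
\end{equation}
Then there are $C>0$ and $\alpha\in(0,1)$ such that Eq.~\eqref{sqs} holds for every admissible cylinder $J$ and every $A\in\mathcal A$.
\end{prop}

\begin{proof}
Let $J$ be admissible of order $j$, and put $V_j=\sum_{j\leq i<\tau}\epsilon(S_i)$.

{\it Step 1. The measures are comparable where $V_j$ is bounded.} For $A\in\mathcal A$ and $t\geq0$ we claim that
\begin{equation}\label{local}
\nu_J(A\cap\{V_j\leq t\})\leq D^4e^t\,m_J(A),
\end{equation}
and that the same holds with $m$ and $\nu$ exchanged. For $k\geq j$, let $\mathcal A_k$ be generated by the admissible cylinders of order at most $k$. The atom of $\mathcal A_k$ containing a point $p\in J$ is its cylinder of order $\min(k,\tau(p))$. If $A$ is such an atom, then either it misses $\{V_j\leq t\}$, or the sum in Eq.~\eqref{ratio} for $J'=A$ is at most $t$. In both cases the claim holds. It extends to $\mathcal A_k$ by addition, and to $\mathcal A$ by the monotone class theorem.

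{\it Step 2. $V_j$ is bounded with definite probability for both measures.} On $J$ we have $V_j=V\circ F^j$. By Eq.~\eqref{markov}, Eq.~\eqref{green} and Markov's inequality, there is $R>0$ independent of $J$ with $m_J(V_j\leq R)\geq1/2$. Step 1 with $A=\{V_j\leq R\}$ then gives $\nu_J(V_j\leq R)\geq D^{-4}e^{-R}/2$. So there is $\kappa>0$, independent of $J$, with
$$\rho_J(V_j>R)\leq e^{-\kappa}\qquad\text{for }\rho=m\text{ and for }\rho=\nu.$$

{\it Step 3. $V_j$ has an exponential tail.} Put $R'=R+C_0$. Stop at the first $k\leq\tau$ for which $\sum_{j\leq i<k}\epsilon(S_i)>R$. This splits $J\cap\{V_j>R\}$ into admissible cylinders of various orders $k$, and on each of them $V_j\leq R'+V_k$. Induction on $r$, for all admissible $J$ at once, gives
$$\rho_J(V_j>rR')\leq e^{-\kappa r}\qquad(r=0,1,2,\dots).$$

Now let $a=m_J(A)$. By Steps 1 and 3,
$$\nu_J(A)\leq D^4e^{rR'}a+e^{-\kappa r}\qquad(r=0,1,2,\dots).$$
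If $a=0$, let $r\to\infty$. Otherwise take $r=\lfloor\log(1/a)/(R'+\kappa)\rfloor$. We obtain $\nu_J(A)\leq(D^4+e^\kappa)a^\alpha$ with $\alpha=\kappa/(R'+\kappa)$. Since Steps 1 and 3 are symmetric in $m$ and $\nu$, the other inequality follows in the same way.
\end{proof}

\section{Stability of transience}

We need only the usual exponential bound for a process with drift (compare \cite{ha}), and only for $F$.

\begin{lem}\label{drift}
Let $F$ be as in Theorem \ref{transience}. There are $t\neq0$, $\sigma\in(0,1)$ and $C$ such that
\begin{equation}\label{exp}
\int_{I_n}e^{-t(S_k-n)}\,dm\leq C\sigma^k\qquad(n\in\Z,\ k\geq0).
\end{equation}
Here $t>0$ in the strongly transient case, and $t$ has the sign of $M$ in the homogeneous case.
\end{lem}

\begin{proof}
By $LBD$, $GD$ and Eq.~\eqref{markov}, there are $a,B>0$ with $\E_ke^{a|\psi\circ F^k|}\leq B$ for all $k$. For $N\geq1$ put $\Delta_k=S_{k+N}-S_k$. Successive conditioning gives
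\begin{equation}\label{moment}
\E_ke^{a|\Delta_k|}\leq B^N.
\end{equation}
If $M<0$, reverse the order of the states in the rest of the proof.

We claim that for $N$ large, $\E_k\Delta_k\geq1$ for all $k$. In the strongly transient case, $\E_k\Delta_k\geq(N-1)K-b$. In the homogeneous case, the functions $\psi\circ F^i$ are bounded in $L^2(I_0)$, and so are their averages. Hence Eq.~\eqref{lln} also holds in $L^1(I_0)$, and by Eq.~\eqref{markov}
$$\Big|\frac{\E_k\Delta_k}{N}-M\Big|\leq D\int_{I_0}\Big|\frac{S_N}N-M\Big|\,dm\longrightarrow0.$$
This proves the claim. Fix such an $N$.

From $e^{-x}\leq1-x+x^2e^{|x|}$ and Eq.~\eqref{moment} we get $\E_ke^{-t\Delta_k}\leq1-t+Ct^2$ for $0<t\leq a/2$. For small $t$ the right side equals $\sigma^N$ for some $\sigma\in(0,1)$. To obtain Eq.~\eqref{exp}, condition successively on blocks of $N$ steps and bound the last, incomplete block by $B^N$.
\end{proof}

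\begin{proof}[{\bf Proof of Theorem \ref{transience}}]
Take $U=\Z$. Summing Eq.~\eqref{exp} over $k$ shows that $tS_k\to+\infty$ almost everywhere, and that $\int_{I_n}L_n\,dm\leq C_1$ with $C_1$ independent of $n$. Split $I_\ell\cap\{L_n>0\}$ into cylinders according to the first visit to $n$. Then Eq.~\eqref{markov} gives $\int_{I_\ell}L_n\,dm\leq DC_1$, so
$$\int_{I_\ell}V\,dm\leq DC_1\sum_n\epsilon(n)<\infty.$$
Proposition \ref{comparison} yields Eq.~\eqref{sqs}. In particular $m$ and $\nu$ have the same null sets. Thus $H$ and $H^{-1}$ are absolutely continuous, and $tS_k\to+\infty$ $\nu$-almost everywhere, so $G$ is transient.
\end{proof}

\begin{rem}\label{ld}
This proof uses only that $\sum_n\epsilon(n)<\infty$, which is the condition in \cite{tw}. It also carries large deviation estimates from $F$ to $G$. If $t>0$, then Eq.~\eqref{exp}, Eq.~\eqref{markov} and $LBD$ show that for small $c>0$ the numbers $m_P(S_k-S_0<ck)$ decay exponentially in $k$, uniformly in $P\in\mathcal P$. By Eq.~\eqref{sqs} the same is true for $\nu_P$. This is \cite[Proposition 5.1]{ms}.
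\end{rem}

\section{Stability of recurrence}

The first lemma is a standard density argument.

\begin{lem}\label{all}
For a random walk in $On+T$, almost every orbit that visits some state infinitely often visits every state infinitely often.
\end{lem}

\begin{proof}
Fix states $n,n'$ and a time $j$, and let $E=\{S_i\neq n'\text{ for all }i\geq j\}$. By $T$, some cylinder $Q\subset I_n$ ends at $n'$. If $J$ has order $k\geq j$ and ends at $n$, then $On$ and Eq.~\eqref{bd} give $m_J(F^{-k}Q)\geq|Q|/D$. The set $F^{-k}Q$ misses $E$. So a point that visits $n$ infinitely often is not a Lebesgue density point of $E$.
\end{proof}

The second lemma is the count of visits.

\begin{lem}\label{visits}
Let $F$ be homogeneous, and suppose that almost every point of $I_0$ reaches a negative state. Let $U=\{n\geq0\}$. For every $q\in(0,1)$ there is $N$ such that
$$\int_{I_\ell}L_n\,dm\leq N(n+1)\,q^{-(n+1)}\qquad(\ell\in\Z,\ n\geq0).$$
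In particular Eq.~\eqref{green} holds.
\end{lem}

\begin{proof}
Choose $N$ with $m(I_0\cap\{\tau>N\})\leq(1-q)/D$. By Eq.~\eqref{markov} and homogeneity, in every cylinder of order $k$ a proportion at least $q$ of the points have $S_i<S_k$ for some $i\in(k,k+N]$. Split these points into cylinders according to the first such $i$, and repeat. After $n+1$ rounds we find that, in every cylinder ending at $n$, a proportion at least $q^{n+1}$ of the points reach a negative state within the next $h:=N(n+1)$ steps.

For $r\geq0$, split $I_\ell\cap\{L_n>rh\}$ into cylinders according to visit number $rh+1$ to the state $n$. A point that reaches a negative state within $h$ steps of this visit has $L_n\leq(r+1)h$. By induction,
$$m(I_\ell\cap\{L_n>rh\})\leq(1-q^{n+1})^r.$$
Summing over $r$ gives $\int_{I_\ell}L_n\,dm\leq hq^{-(n+1)}$. For Eq.~\eqref{green}, take $q>\lambda$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{recurrence}}]
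By Lemma \ref{all}, almost every $F$-orbit visits every state. Take $U=\{n\geq0\}$. Then $m(\tau=\infty)=0$, and Lemma \ref{visits} lets us apply Proposition \ref{comparison} with $J=I_\ell$ and $A=\{\tau=\infty\}$. Hence $\nu(\tau=\infty)=0$. That is, almost every $G$-orbit visits a negative state. Preimages of null sets under $G$ are null, so it does so infinitely often.

The proof of Lemma \ref{visits} uses only homogeneity and Eq.~\eqref{markov}, so it applies equally with the order of the states reversed. Thus almost every $G$-orbit also visits positive states infinitely often. It therefore steps from a nonnegative state to a negative one infinitely often, and each such step lands in $\{-b,\dots,-1\}$. One of these states is visited infinitely often. Since $G\in On+T$ by conjugacy, Lemma \ref{all} finishes the proof.
\end{proof}

\section{Stability of the multifractal spectrum}

In this section $U=\Z$, so $V=\sum_{k\geq0}\epsilon(S_k)$.

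\subsection{Sets on which the conjugacy is bi-Lipschitz}

\begin{lem}\label{lip}
For all $n$ and $R$, the map $H$ is bi-Lipschitz on $I_n\cap\{V\leq R\}$.
\end{lem}

\begin{proof}
Let $p<q$ belong to this set. Up to a set which is null for $m$ and $\nu$, the interval $(p,q)$ is the disjoint union of the maximal cylinders contained in it. Let $J$ be one of them, taken with its least order $k\geq1$. The cylinder of order $k-1$ containing $J$ is an interval that meets $(p,q)$ and is not contained in it, so it contains $p$ or $q$. The states $S_0,\dots,S_{k-1}$ are constant on that cylinder. Hence $\sum_{i<k}\epsilon(S_i(J))\leq R$, and Eq.~\eqref{ratio} gives
$$D^{-4}e^{-R}\,m(J)\leq\nu(J)\leq D^4e^R\,m(J).$$
Summing over $J$ compares $|Hp-Hq|$ with $|p-q|$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{spectrum}}]
The function $V$ is finite on $\Omega^n_{+\beta}(F)$. So this set is a countable union of sets on which $H$ is bi-Lipschitz.
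\end{proof}

\subsection{Dimension of the surviving set}
We use the following textbook estimate \cite[Proposition 9.7]{fa}. Let $\phi_1,\dots,\phi_r\colon I\to I$ be contractions with disjoint images such that $|\phi_i(x)-\phi_i(y)|\geq c_i|x-y|$, with $c_i>0$. If $\sum_ic_i^s\geq1$, then their attractor has Hausdorff dimension at least $s$.

From now on $F\in On$ is homogeneous, and we identify $I_0$ with $I$. By $GD$ we can fix an inverse branch $\phi\colon I\to I$ of $f$ with $\psi\geq1$ on the interior of $\phi(I)$. It is bi-Lipschitz by Eq.~\eqref{bd}.

\begin{lem}\label{cantor}
Let $0<s<1$. Suppose that $I_0$ contains a family of disjoint cylinders $J$, each shorter than $1/D$ and ending at a positive state, with $\sum|J|^s>2D$. Then for every $n\geq0$ there is $\beta>0$ with $HD(\Omega^n_{+\beta}(F))\geq s$.
\end{lem}

\begin{proof}
Keep finitely many of the cylinders, and then every second one from left to right. In this way we may assume that their closures are disjoint and $\sum|J|^s>D$. By Eq.~\eqref{bd}, the corresponding inverse branches $I\to\overline J$ have derivative between $|J|/D$ and $D|J|<1$ in absolute value. So their attractor $\Lambda$ has dimension at least $s$.

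Remove from $\Lambda$ the countably many endpoints of cylinders, and let $\ell$ be the largest order in the family. The orbit of a point of $\Lambda$ is made of blocks of at most $\ell$ steps, and each block raises the state. So $S_k\geq k/\ell-a$ on $\Lambda$, where $a=b\ell+1$. Therefore $\phi^a(\Lambda)\times\{n\}\subset\Omega^n_{+\beta}(F)$ with $\beta=1/\ell$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{lower}}]
For $n<0$ all the sets are empty. Let $n\geq0$ and $0<s<HD(\Omega_+^n(F))$. The cylinders of order $k$ that meet $\Omega^n_+(F)$ cover it, so their sum $\sum|J|^s$ tends to infinity with $k$. Translate them to $I_0$, where they end at states $\geq-n$, and apply $\phi^{n+1}$. We obtain disjoint cylinders that end at positive states, and the lengths have changed by a factor bounded independently of $k$. For large $k$, Lemma \ref{cantor} applies. Since $\Omega^n_{+\beta}\subset\Omega^n_+$, this proves the equality in the statement. The inequality then follows from Theorem \ref{spectrum}.
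\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{trichotomy}}]
{\bf The case $M>0$.} By Eq.~\eqref{lln} and Theorem \ref{transience}, the states of almost every $G$-orbit tend to $+\infty$. So $\bigcup_kG^{-k}\Omega_+(G)$ has full measure, and $\Omega_+(G)$ is not null.

{\bf The case $M=0$.} It is classical that $F$ is recurrent; here is the range argument of Kesten, Spitzer and Whitman (see \cite{sp}). Let $E\subset I_0$ be the set of points that never return to state $0$. The times $i<k$ with $f^i(x)\in E$ have distinct states $S_i(x)$. By Eq.~\eqref{lln} there are $o(k)$ such times for almost every $x$, so $\frac1k\sum_{i<k}m(f^{-i}E)\to0$ by bounded convergence. But $m(f^{-i}E)\geq m(E)/D$ by $On$ and Eq.~\eqref{bd}. Hence $E$ and its preimages are null, and $F$ is recurrent.

Theorem \ref{recurrence} now gives $m(\Omega_+(G))=0$. For the dimension, stop each orbit in $I_0$ at its first visit to state $1$ after time $k$. By Lemma \ref{all} this splits almost all of $I_0$ into cylinders, whose maximal length $d_k$ tends to $0$. For $0<s<1$ they satisfy $\sum|J|^s\geq d_k^{s-1}\to\infty$. By Lemma \ref{cantor} and Theorem \ref{spectrum}, $HD(\Omega_+(G))\geq s$ for every $s<1$.

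{\bf The case $M<0$.} Fix $n\geq0$. Let $\mathcal W_k$ be the family of cylinders of order $k$ in $I_n$ that end at a nonnegative state. Their images under $H$ cover $\Omega^n_+(G)$. By Lemma \ref{drift}, with $t<0$, and by Eq.~\eqref{sqs},
$$\sum_{J\in\mathcal W_k}\nu(J)\leq C_n\sigma^{\alpha k}.$$
If $J$ has order $i$ and $P\in\mathcal P$, then $|J\cap F^{-i}P|\leq D|J||P|$ by Eq.~\eqref{markov}. So the sum of $|J|^{1/2}$ over all cylinders of order $k$ in $I_n$ is at most $(DZ)^k$. Also $\nu(J)\leq D^4e^{C_0k}|J|$ by Eq.~\eqref{ratio}. Thus
$$\sum_{J\in\mathcal W_k}\nu(J)^{1/2}\leq D^2B^k,\qquad B:=DZe^{C_0/2}.$$
For $0<\eta<1$, H\"older's inequality gives
$$\sum_{J\in\mathcal W_k}|H(J)|^{1-\eta/2}\leq(C_n\sigma^{\alpha k})^{1-\eta}(D^2B^k)^\eta.$$
Choose $\eta$, independently of $n$, so that $\sigma^{\alpha(1-\eta)}B^\eta<1$. The right side then tends to $0$ as $k\to\infty$, and so $HD(\Omega_+(G))\leq1-\eta/2$.
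\end{proof}

\end{document}
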